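\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\title[Exceptional complete intersection singularities]
{Three-dimensional exceptional log canonical complete intersection singularities}
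\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every three-dimensional exceptional log canonical complete intersection
singularity is shown to have equations whose quasihomogeneous parts define an
exceptional complete intersection of the same type. This extends Kudryavtsev's
structure theorem for hypersurfaces and absorbs its special case. The method also
proves Reid's weight criterion for canonicity for all normal three-dimensional
complete intersections, provided a hypersurface is allowed one additional
variable. Both statements fail in every dimension $n\ge4$.
\end{abstract}
\maketitle

\section*{\bf Introduction}

In Shokurov's inductive method a singularity is studied through a purely log
terminal (plt) blow-up $(Y,E)\to(X,0)$. An exceptional singularity has only one
such blow-up, and the pair $(E,\Diff_E(0))$ is called its type. The blow-up is
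produced by the Minimal Model Program, which gives no way of reading the type
from the equations. This leads to the following question.

\begin{problem}
Can one choose the equations of an exceptional singularity, and weights for the
variables, so that the quasihomogeneous parts define an exceptional singularity
of the same type?
\end{problem}

Ishii and Prokhorov answered it positively for non-degenerate canonical
hypersurfaces \cite[3.5]{IP}. Kudryavtsev treated arbitrary three-dimensional
hypersurfaces \cite{Ku1}, \cite{Ku2}. According to his main theorem, either the
answer is positive in $\CC^4$, or the equation has a quasihomogeneous part
$t^3+q^2$, where $q$ is an irreducible ternary quadratic form. In the second case
he constructs plt blow-ups by two blow-ups and a contraction.

We solve the problem for all three-dimensional complete intersections. In this
larger class there are no exceptions.

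\begin{mainthm}
Let $(X,0)$ be a three-dimensional exceptional canonical $($respectively strictly
log canonical$)$ complete intersection singularity of embedding dimension $e$.
Then $e\le6$, and there are a presentation
$$X=\{f_1=\dots=f_{N-3}=0\}\subset(\CC^N,0),\qquad N\le\max(e,5),$$
and a primitive vector $p$ of positive integers with the following properties.
\begin{enumerate}
\item The leading terms $(f_j)_p$ contain no linear monomials. They define an
exceptional complete intersection $X_p$, which is canonical $($respectively
strictly log canonical and canonical outside $0)$. The $p$-blow-up induces plt
blow-ups of $X$ and $X_p$ with the same pair $(E,\Diff_E(0))$. In the strictly log
canonical case $\Diff_E(0)=0$ and $E$ is a $K3$ surface with Du Val singularities.
\item The number $N$, the weights $p_i$ and the singularity $X_p$ are determined
by $X$.
\item We have $N=e$, except possibly when $e=4$ and the equation of $X\subset\CC^4$
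has leading term $t^3+q^2$ for some coordinates and positive weights.
\end{enumerate}
\end{mainthm}

Most of the proof does not use exceptionality. Reid conjectured that an isolated
hypersurface singularity $\{f=0\}$ is canonical if, for all coordinates and weights,
the sum of the weights exceeds the weight of $f$ \cite[\S4]{Re}. Ishii and Tomari
disproved this \cite{IT}. Theorem \ref{reid} shows that in dimension three the
criterion becomes true when all presentations in $\CC^5$ are tested. It also holds
for the other complete intersections, in their minimal embeddings, and the
singularity need not be isolated.

The restriction on the dimension is necessary. For every $n\ge4$, theorem
\ref{high} gives an exceptional hypersurface singularity for which both the
problem and Reid's criterion fail, however many variables are added.

We do not extend the tables of \cite{Ku1}, \cite{Ku2} to higher codimension. We
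also leave open the case of Gorenstein singularities which are not complete
intersections.

The proof does not use the classification of \cite{Ku1}. We maximize the weights
over all presentations, in the spirit of Hironaka's maximal polyhedra and Kempf's
optimal one-parameter subgroups. If the resulting leading terms were not log
canonical, a minimal log canonical center would provide better weights. To my
knowledge, the singularities $t^3+q^2+\cdots$ and the device of making $q$ a new
variable go back to \cite{IT}.

Section 1 reduces the problem to finding log canonical leading terms. Section 2
contains the analysis of quasihomogeneous equations. The main theorem and the
weight criterion are proved in \S3, and the counterexamples are given in \S4.

\section{\bf Preliminary facts and results}

We work over $\CC$ and use the terminology of \cite{KM}. An {\it lc place} of a pair
is a divisor with discrepancy $-1$, and its center is an {\it lc center}. An lc
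singularity $(X,0)$ is {\it exceptional} if every lc pair $(X,B)$ with $B\ge0$ has at
most one lc place near $0$. Such a singularity is klt outside $0$, because the log
canonical threshold of the maximal ideal always gives an lc place over $0$.

\begin{definition}
Let $(\OO_N,\m)$ be the ring of algebraic power series in $x_1,\dots,x_N$. A {\it
presentation} of an $n$-dimensional complete intersection singularity $(X,0)$ is an
isomorphism of its henselian local ring with $\OO_N/(f_1,\dots,f_c)$, where $c=N-n$.
Thus all our coordinate changes are biholomorphic.

A {\it weight} is a vector $u\in\RR^N_{\ge0}$. It is {\it essential} if $u_i>0$ for some
$x_i$ which is not identically zero on $X$. We write $\one=(1,\dots,1)$. For a series
$h$, let $u(h)$ be the least weight of its monomials, with $u(0)=\infty$. The {\it leading
term} $h_u$ is the part of $h$ of weight $u(h)$. For $f=(f_1,\dots,f_c)$ put
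$$f_u=((f_j)_u)_j,\qquad a_f(u)=\sum u_i-\sum u(f_j),\qquad D_f=\sum\{f_j=0\}.$$
We say that $f$ is {\it lc} if $(\CC^N,D_f)$ is lc.
\end{definition}

\subsection{Results used}\label{facts}
(A) {\it Inversion of adjunction} \cite{Kk}. Let $S$ be a normal Cartier divisor on a
normal Gorenstein variety $V$, and let $B\ge0$ be a $\QQ$-Cartier divisor not
containing $S$. Then $(V,S+B)$ is lc near $S$ if and only if $(S,B|_S)$ is lc.

By iteration, for normal $X$ the pair $(\CC^N,D_f+B)$ is lc near $X$ if and only if
$(X,B|_X)$ is lc. Hence $a_f(u)\ge0$ if $X$ is lc. Taking $B=\varepsilon\{x_i=0\}$, we get
$a_f(u)>0$ for essential $u$ if $X$ is canonical.

Apply (A) also to the fiber $s=0$ of the deformation
$s^{-p(h)}h(s^{p_1}x_1,\dots,s^{p_N}x_N)$, where $p$ is positive and integral. It shows
that a divisor on $(\CC^N,0)$ is lc if the divisor given by the leading terms of its
equations is lc.

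(B) {\it Lc centers} \cite[\S1]{Km}, \cite[7.2]{FG}. For an lc pair $(V,B)$ with $V$
smooth, an intersection of lc centers is a union of lc centers. The minimal lc
center through a point is normal there, and is klt for a suitable boundary. In
particular it is Cohen--Macaulay.

(C) {\it Exceptionality} \cite[4.9]{Pr}, \cite[2.4]{IP}. Whether a klt singularity with a
plt blow-up of the point is exceptional depends only on $(E,\Diff_E(0))$. If it is
exceptional, the plt blow-up is unique.

(D) {\it Strong approximation} \cite[6.1]{Ar}. For every finite system of polynomial
equations over $\CC[x_1,\dots,x_N]$ there is an integer $k$ such that each solution
modulo $\m^k$ is congruent modulo $\m^2$ to a solution in $\OO_N$.

\subsection{Weighted blow-ups}\label{charts}
Let $p$ be a primitive vector of positive integers. The $i$-th chart of the
$p$-blow-up is the quotient by $\mu_{p_i}$ of the affine space with coordinates $s$ and
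$x'_k$ $(k\ne i)$, where $x_i=s^{p_i}$ and $x_k=s^{p_k}x'_k$. The pull-back of $K+D_f$ to this
space is
$$K+\widetilde D+(1-a_f(p))\{s=0\},\qquad\text{and}\qquad
\widetilde D|_{s=0}=D_{f_p}|_{x_i=1}.$$
By (A), the divisor $\widetilde D+\{s=0\}$ is lc near $s=0$ in all charts if and only if
$f_p$ is lc outside $0$. The same holds when the components are given coefficients.
In particular, let $B$ be a quasihomogeneous divisor which is lc outside $0$. If
$\deg B\le\sum p_i$, then $B$ is lc. If $\deg B<\sum p_i$, then $0$ is not an lc center.

\subsection{Elimination}\label{elim}
Suppose that $f_j$ contains the monomial $x_i$ and that $u_i=u(f_j)$. Then $f_j$ is a unit
times $x_i-\varphi$, where $\varphi$ does not depend on $x_i$ and $u(\varphi)\ge u_i$.
Substituting $\varphi$ for $x_i$ gives a presentation in $N-1$ variables. The number
$a_f(u)$ does not increase, and an essential weight stays essential.

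\smallskip
The first part of the next proposition adapts an argument of \cite[2.4]{IP}.

\begin{proposition}\label{exc}
Let $(X,0)$ be an exceptional complete intersection singularity of dimension
$n\ge2$, with a presentation $f$ in $N$ variables.
\begin{enumerate}
\item Let $p$ be a primitive vector of positive integers such that $f_p$ is lc. Then
$X_p=\{f_p=0\}$ is a normal exceptional complete intersection, canonical outside $0$.
It is canonical if and only if $X$ is. The $p$-blow-ups of $X$ and $X_p$ are plt and have
the same pair $(E,\Diff_E(0))$. Up to a rescaling of degrees, $\CC[X_p]$ is the graded
ring $\gr_E\OO_X$ of the valuation $\ord_E$.
\item If $a_f(u)\le0$ for an essential weight $u$, then some presentation in at most
$N$ variables has a weight $p$ as in $(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A component of $X_p$ of codimension less than $c$ would violate the lc condition.
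Suppose that $X_p$ is not reduced at the generic point of a component. Then there are
transversal coordinates $z_1,\dots,z_c$ such that all equations lie in
$(z_1,\dots,z_{c-1},z_c^2)$. The weights $(2,\dots,2,1)$ again violate the lc condition. So
$X_p$ is a reduced complete intersection, and $\CC[X_p]$ is the graded ring of the
$p$-filtration on $\OO_X$.

In a chart of \ref{charts} put $\widetilde Y=\{s^{-p(f_j)}f_j=0\text{ for all }j\}$ and
$\widetilde E=\widetilde Y\cap\{s=0\}$. Since $\widetilde E$ is a reduced Cartier divisor,
$\widetilde Y$ is normal. By (A) the pair $(\widetilde Y,\widetilde E)$ is lc. Hence so is the
$p$-blow-up $(Y,E)$ of $X$, which is covered by its finite quotients.

The divisor $-(K_Y+E)$ is ample over $X$ if $a_f(p)>0$, and trivial if $a_f(p)=0$. Take a
general effective $H\sim_\QQ-(K_Y+E)$ and let $B$ be its image on $X$. Then $(X,B)$ is lc,
and every lc place of $(Y,E)$ is an lc place of $(X,B)$. Therefore $E$ is irreducible and
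$(Y,E)$ is plt.

It follows that $\widetilde E$ is klt. So $X_p$ is klt outside $0$, hence normal, and its
$p$-blow-up is plt. For both blow-ups, $\Diff_E(0)$ is the branch divisor of the maps
$\widetilde E\to E$. If $a_f(p)>0$, both singularities are canonical, and $X_p$ is exceptional
by (C). If $a_f(p)=0$, both are strictly lc with $E$ as the only lc place, so $X_p$ is again
exceptional. Finally, $\CC[X_p]$ is a domain, so the $p$-filtration is the filtration by the
order of vanishing along $\widetilde E$.

(2) The condition $a_f(u)\le0$ defines a rational polyhedral cone, so we may take $u$
integral. Apply \ref{elim} as long as possible. Since $X$ is lc, $a_f(u)=0$. Thus
$Z=\{x_i=0\text{ whenever }u_i>0\}$ is an lc center of $D_f$. So is $X$, and $X\not\subset Z$.

Suppose that $k=\dim Z>0$, and let $k'$ of the equations be nonzero on $Z$. Their
restrictions to $Z$ have no linear terms. Giving a small weight $\varepsilon$ to the
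coordinates of $Z$, we obtain $0\le\varepsilon(k-2k')$. Hence $\dim(Z\cap X)\ge k-k'>0$. By (B)
and (A), $X$ is not klt along $Z\cap X$, which is impossible. So $u$ is positive. Since
$a_f(u)=0$ and $f$ is lc, \ref{charts} shows that $f_u$ is lc.
\end{proof}

\section{\bf Quasihomogeneous complete intersection singularities}

In this section a vector $p$ of positive integers is fixed, and {\it homogeneous} means
quasihomogeneous with respect to $p$. We consider a system $g$ of $N-3$ nonzero
homogeneous polynomials in $N$ variables, where $N=4$ or $5$. We assume that they lie in
$\m^2$ and that $a_g(p)>0$.

The {\it admissible changes} are homogeneous coordinate changes, permutations, and
homogeneous replacements $g_j\mapsto\kappa g_j+hg_k$ with $k\ne j$ and $\kappa\in\CC^*$. All
changes made below are admissible.

\begin{definition}\label{unst}
The system $g$ is {\it unstable} if, after admissible changes, $a_g(u)\le0$ for a weight $u$
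with at least two positive entries. It is {\it special} if $N=4$ and, after admissible
changes, in coordinates $y,x_1,x_2,x_3$ we have
$$g\in w^2+(x_1wL,\ wL^2,\ L^3),\qquad w=x_1^2+yx_3,\quad L=(x_2,x_3).$$
\end{definition}

We say that $u$ {\it gives} $(d_1,d_2)$ if $u(g_j)\ge d_j$, and similarly for one equation.
Whenever this phrase is used, $\sum d_j\ge\sum u_i$, so it proves that $g$ is unstable.

\begin{theorem}\label{key}
If $g$ is neither unstable nor special, then $g$ is lc and every lc center of $D_g$ has
dimension at least two.
\end{theorem}

We first study $g$ along a coordinate axis. Call the coordinates $y,x_1,\dots,x_{N-1}$, and
write the weight of $y$ first. Put
$$R=\CC[y],\qquad K=\CC[y,y^{-1}],\qquad \n=(x_1,\dots,x_{N-1}).$$
A homogeneous element of $K$ is a constant times a power of $y$. So a nonzero
homogeneous linear form over $K$ is a power of $y$ times a coordinate, after a linear
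change over $R$. We also use Gauss's lemma: if $\rho\in R[x]$ is not divisible by $y$,
$h\in K[x]$ and $h\rho\in R[x]$, then $h\in R[x]$.

\begin{lemma}\label{step}
Let $N=5$ and let $u=(0;u_1,\dots,u_4)$ with positive integers $u_i$. Let $d_1,d_2$ be positive
integers with sum $\sum u_i$. Suppose that, for some homogeneous $h\in\n K[[x]]$,
$$u(g_1)\ge d_1,\qquad u(g_2-hg_1)\ge d_2,\qquad u(h)\ge d_2-d_1-1.$$
Then $g$ is unstable.
\end{lemma}

\begin{proof}
We have $u(g_2)\ge d_2-1$, so we may assume $u(g_1)=d_1$. Write $(g_1)_u=y^b\rho$ with
$y\nmid\rho$. By Gauss's lemma, the part of $g_2$ of weight $d_2-1$ is $h'\rho$ with $h'\in\n R[x]$.

If $b=0$, subtract $h'g_1$ from $g_2$. Then $u$ gives $(d_1,d_2)$. If $\rho\notin\m^2$, take $\rho$ as a
coordinate and raise its weight by one. This gives $(d_1+1,d_2)$. In the remaining case
$y^b\rho$ and $h'\rho$ lie in $\m^3$, and $u+\one$ gives $(d_1+3,d_2+2)$.
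\end{proof}

\begin{proposition}\label{axis}
Suppose that the $y$-axis lies in $\{g=0\}$, and that either $D_g$ is not lc along it or it is
an lc center. Then $g$ is unstable or special.
\end{proposition}

\begin{proof}
{\bf Step 1. The transversal singularity.} The parts of the $g_j$ which are linear in $x$
are dependent over $K$. Otherwise $D_g$ would have normal crossings along the axis, and
the axis would not be a stratum. If $N=4$, put $\phi=g\in\n^2$.

Let $N=5$. If $g_1,g_2\in\n^2$, then $(0;1,1,1,1)$ gives $(2,2)$. Otherwise we may assume that
$g_2\in\n^2$ and that the linear part of $g_1$ is $y^\alpha x_4$. Weierstrass division gives
$$g_2=hg_1+\phi,\qquad h\in\n K[[x]],\quad \phi\in K[[x_1,x_2,x_3]].$$

In both cases (A) shows that the surface $\{\phi|_{y=1}=0\}$ has at the origin neither a Du
Val point, nor a normal crossing of two branches, nor a pinch point. We run the usual
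classification of double points \cite[4.24, 4.25]{KM} over $K$. The quadratic part of
$\phi$ is a multiple of a square, say of $x_3^2$. If it is nonzero, the cubic part modulo $x_3$
is a multiple of a cube, say of $x_2^3$. If this is also nonzero, we remove the term
$x_1^2x_3$ by a substitution $\xi=x_3+\theta x_1^2$ with $\theta\in K$. The terms $x_1^4$, $x_1^3x_2$,
$x_1^5$ are then absent, since they would give $E_6$, $E_7$, $E_8$. So, after a linear change over
$R$, one of the following holds:
\begin{itemize}
\item[(i)] $\phi$ has weight $\ge3$ when $x_1,x_2,x_3$ have weights $1,1,1$;
\item[(ii)] $\phi$ has weight $\ge4$ when $x_1,x_2,x_3$ have weights $1,1,2$;
\item[(iii)] $\phi$ has weight $\ge6$ when $x_1,x_2,\xi$ have weights $1,2,3$.
\end{itemize}
The difficulty is that $\theta$ and $h$ may have poles at $y=0$.

\smallskip
{\bf Step 2. Hypersurfaces.} Let $N=4$. In cases (i) and (ii), and in case (iii) with
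$\theta\in R$, the system is unstable. Otherwise, after rescaling $x_3$, the element $\xi$ is a unit
of $K$ times
$$w=x_1^2+y^jx_3,\qquad j\ge1.$$
The monomials $x_1^\epsilon x_2^kx_3^lw^m$ with $\epsilon\in\{0,1\}$ form an $R$-basis of $R[x]$. For
the weights in (iii), the leading term of $x_3$ is $-y^{-j}x_1^2$. So these monomials have
weights $\epsilon+2k+2l+3m$, and their leading terms are independent. Hence
$g\in(w^2,x_1wL,wL^2,L^3)$, where $L=(x_2,x_3)$.

If the coefficient of $w^2$ lies in $\m$, then $(1;2,3,3)$ gives $9$. If $j\ge2$, then $(1;3,4,4)$
gives $12$. In the remaining case $g$ is special.

\smallskip
{\bf Step 3. Reduction for $N=5$.} In case (i), $(0;1,1,1,2)$ gives $(2,3)$. In case (ii), lemma
\ref{step} applies with $u=(0;1,1,2,2)$ and $(d_1,d_2)=(2,4)$.

In case (iii), let $\eta=y^\alpha x_4+\theta'x_1^2$, where $\theta'\in R$ is the coefficient of $x_1^2$ in
$g_1$. Let $\nu$ be the monomial valuation over $K$ with weights $1,2,3,3$ in the coordinates
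$x_1,x_2,\xi,\eta$. Then
\begin{equation}\label{nu}
\nu(g_1)=3,\qquad \nu(g_2-hg_1)\ge6.
\end{equation}
Modulo $K\xi+K\eta$ we have $x_3\equiv\theta_3x_1^2$ and $x_4\equiv\theta_4x_1^2$, with homogeneous
$\theta_i\in K$. After a linear change of $x_3,x_4$ over $R$ we may assume $\theta_4=0$. If
$\theta_3\in R$, replace $x_3$ by $x_3-\theta_3x_1^2$. Thus $\nu$ is monomial with weights $1,2,3,3$ either in
$x_1,x_2,x_3,x_4$ or in $x_1,x_2,w,x_4$, with $w$ as in step 2. From now on we use only this
description and \eqref{nu}. Let $\kappa x_1$ be the part of $h$ of $\nu$-weight one.

\smallskip
{\bf Step 4. The valuation $\nu$ is monomial in $x_1,x_2,x_3,x_4$.} If $\kappa\in R$, subtract
$\kappa x_1g_1$ from $g_2$ and apply lemma \ref{step} with $(0;1,2,3,3)$ and $(3,6)$. So, rescaling
$g_2$, let $\kappa=y^{-c}$ with $c\ge1$. Write the $\nu$-leading term of $g_1$ as $y^b\rho$ with $y\nmid\rho$. If
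$\rho\notin\m^2$, we may take $\rho$ as $x_4$ and apply lemma \ref{step} with $(0;1,2,3,4)$ and $(4,6)$.

Let $\rho\in\m^2$. The part of $g_2$ of weight $4$ is $y^{b-c}x_1\rho$, so $b\ge c\ge1$. Let $P$ be the part
of $g_1$ of weight $4$. The part of $g_2$ of weight $5$ is $y^{-c}(x_1P+H\rho)$, with $H\in K[x_1,x_2]$.
By Gauss's lemma $H\in R[x_1,x_2]$. Modulo $y$, the polynomial $\rho$ depends only on $x_1,x_2$,
and therefore so does $P$.

Consequently neither $g_j$ contains a monomial of degree $\le3$ in $y,x_1$, or a product of one
of $y,x_1$ with one of $x_2,x_3,x_4$. So $(1;1,2,2,2)$ gives $(4,4)$.

\smallskip
{\bf Step 5. The valuation $\nu$ is monomial in $x_1,x_2,w,x_4$.} In this step let
$L=Rx_2+Rx_3$ and $\Lambda=Rw+Rx_4$. Products such as $L^2$ denote $R$-modules. As in step
2, $\nu$ is computed term by term in the basis $x_1^\epsilon x_2^kx_3^lw^mx_4^r$. So the ideals
$J_d=\{\nu\ge d\}\subset R[x]$ are
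\begin{gather*}
J_4=(x_1\Lambda,\,L^2,\,\Lambda L,\,\Lambda^2),\qquad
J_5=(\Lambda L,\,x_1L^2,\,\Lambda^2,\,L^3),\\
J_6=(\Lambda^2,\,x_1\Lambda L,\,\Lambda L^2,\,L^3).
\end{gather*}
The table lists five weights, their sums, and lower bounds for their values.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{weight}&\text{sum}&w&J_4&J_5&J_6\\ \hline
\omega_1=(1;2,3,3,4)&13&4&6&7&8\\
\omega_2=(1;2,3,3,5)&14&4&6&7&8\\
\omega_3=(2;3,4,4,5)&18&6&8&9&10\\
\omega_4=(1;2,3,3,3)&12&4&5&6&6\\
\omega_5=(1;2,2,3,4)&12&4&4&6&6\\ \hline
\end{array}
$$
Write
$$g_1\equiv\lambda+x_1\ell+x_1\lambda'+Q\pmod{J_5},\qquad
\lambda,\lambda'\in\Lambda,\quad\ell\in L,\quad Q\in L^2.$$
Up to terms with $\nu\ge3$ we have $h=\kappa x_1+H$, where $H\in Kx_2+Kx_3$. Using
$x_1^2=w-y^jx_3$ and \eqref{nu}, we obtain, modulo $J_6$,
\begin{equation}\label{g2}
g_2\equiv\kappa(x_1\lambda-y^jx_3\ell)+\bigl[\kappa(w\ell-y^jx_3\lambda')+H\lambda\bigr]
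+x_1\bigl[\kappa Q+H\ell\bigr].
\end{equation}
The right side is expanded in the basis, so all its coefficients lie in $R$.

\smallskip
{\it Case A: $\kappa\in R$.} Subtracting $\kappa x_1g_1$, we may assume $\kappa=0$. Write
$\lambda+x_1\ell=y^b\rho$ with $y\nmid\rho$. Then $g_2\equiv H'\rho\pmod{J_6}$ with $H'\in L$.

Suppose $b\ge1$. If $\rho$ contains the monomial $x_4$, take $\rho$ as the new $x_4$. This preserves
the description of $\nu$, and $\omega_2$ gives $(6,8)$. Otherwise $\omega_3(\rho)\ge6$, and $\omega_3$ gives
$(8,10)$.

Suppose $b=0$. Subtracting $H'g_1$, we get $g_2\in J_6$. If $\lambda\in y\Lambda$, then $\omega_1$ gives
$(5,8)$. Otherwise, since $g_1\in\m^2$, the coefficient of $w$ in $\lambda$ is a nonzero constant. We
may then write $g_1=w-r$, where $u(r)\ge3$ for $u=(0;1,2,2,3)$. Replacing $w$ by $r$ in the
expansion of $g_2$ changes $g_2$ by a multiple of $g_1$. After this, $u$ gives $(2,6)$.

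\smallskip
{\it Case B: $\kappa=y^{-c}$ with $c\ge1$.} Put $\lambda_0=y^{-c}\lambda$, $\ell^*=y^{j-c}\ell$ and $G=y^cH$.
By \eqref{g2} we have $\lambda_0\in\Lambda$, $\ell^*\in L$, and
\begin{gather}
g_2\equiv x_1\lambda_0-x_3\ell^*\pmod{J_5},\notag\\
y^{-c}(w\ell-y^jx_3\lambda')+G\lambda_0\in\Lambda L,\label{b}\\
Q+G\ell\in y^cL^2.\label{c}
\end{gather}
We have $\ell\in yL$. Indeed, otherwise \eqref{c} gives $G\in L$, and then \eqref{b} gives
$y\mid w\ell$. Note also that
\begin{equation}\label{easy}
\text{if }\lambda_0\in y\Lambda\text{ and }\ell^*\in yL,\text{ then }\omega_1\text{ gives }(6,7).
\end{equation}

{\it B1: $c=1$.} Here $\ell^*\in yL$, so by \eqref{easy} we may assume $\lambda_0\notin y\Lambda$. Then
\eqref{b} gives $G\in L$, and \eqref{c} gives $Q\in yL^2$. Hence $g_1,g_2\in x_4\m+\m^3$, and
$(1;1,1,1,2)$ gives $(3,3)$.

From now on $c\ge2$.

{\it B2: neither $\lambda_0$ nor $\lambda'$ contains the monomial $x_4$.} Then both have
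$\omega_4$-weight at least $4$, and $\omega_4$ gives $(6,6)$.

{\it B3: $\lambda_0$ contains $x_4$.} Take $\lambda_0$ as the new $x_4$. The coefficients of $w$ and $x_4$
in \eqref{b} show that
$$\ell\in Ry^jx_3+y^cL,\qquad G\in Ry^{j-c}x_3+L.$$
Thus $\omega_5(\ell)\ge4$. Also $\ell^*\in Rx_3+yL$, so $\omega_5(\ell^*)\ge3$. By \eqref{c},
$Q\in Rx_3\ell^*+L\ell+y^2L^2$. Hence $\omega_5$ gives $(6,6)$.

{\it B4: $\lambda'$ contains $x_4$ and $\lambda_0$ does not.} Take $\lambda'$ as the new $x_4$. Then
$\lambda_0=\beta w+\gamma x_4$ with $\beta\in R$ and $\gamma\in yR$, and \eqref{b} says that
\begin{equation}\label{b4}
y^{-c}\ell+\beta G\in L,\qquad \gamma G-y^{j-c}x_3\in L.
\end{equation}
By \eqref{c} we have $G\ell\in L^2$. So $x_3\ell^*\in\gamma G\ell+L\ell\subset yL^2$, that is, $\ell^*\in yL$. By
\eqref{easy} we may assume that $\beta$ is a nonzero constant.

Choose a homogeneous basis $z_2,z_3$ of $L$ with $\ell\in Ryz_3$. Then $\ell^*\in Ryz_3$. The first
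relation of \eqref{b4} gives $G\in Kz_3+L$, and so \eqref{c} gives
$$Q\in Rz_3^2+yz_3L+y^2L^2.$$
If $j=1$, the second relation of \eqref{b4} gives $x_3\in Rz_3+yL$. Now use the weight $\omega_5$ in
the coordinates $y,x_1,z_2,z_3,x_4$. For every $j$ the weight of $y^jx_3$ is at least $4$, so the
last row of the table remains valid. This weight gives $(6,6)$.
\end{proof}

To apply the proposition we need a smooth invariant curve.

\begin{lemma}\label{curve}
Let $W$ be a klt affine surface whose coordinate ring is positively graded. Then $W$
contains a smooth $\CC^*$-invariant curve through its vertex, unless
$W=\{x_1^2+x_2^3+x_3^5=0\}$.
\end{lemma}

\begin{proof}
After rescaling the grading, $\CC[W]=\bigoplus_m H^0(\PP^1,\lfloor mD\rfloor)$ for a $\QQ$-divisor $D$ of
positive degree \cite{Pi}. Since $W$ is klt, the fractional part of $D$ is supported at three
points, with denominators $1\le n_1\le n_2\le n_3$ satisfying $\sum1/n_i>1$. The closure of the
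orbit over the third point is smooth if a function of degree $n_3$ is nonzero on it. This
holds when the integer $\deg\lfloor n_3D\rfloor$ is greater than $-1$.

This integer is $n_3\deg D$ minus two fractional parts. Their sum is at most $1$ for the
triples $(1,n_2,n_3)$, $(2,2,n_3)$, $(2,3,3)$ and $(2,3,4)$. For $(2,3,5)$ it is at most $7/6$. So the
only remaining case is $(2,3,5)$ with $\deg D=1/30$, which is the $E_8$ surface.
\end{proof}

\begin{proof}[Proof of theorem \ref{key}]
Let $N=5$. If the quadratic parts of $g_1,g_2$ are linearly dependent, then $\one$ gives
$(2,3)$ after an admissible change. If they have a common linear factor $x_5$, then
$(1,1,1,1,2)$ gives $(3,3)$. So they are coprime, and $\{g=0\}$ has dimension $3$ and
multiplicity $4$.

Let $D_j=\{g_j=0\}$. Let $\gamma_1\le1$ be the log canonical threshold of $D_1$. If $N=5$, let
$\gamma_2\in[0,1]$ be maximal such that $\gamma_1D_1+\gamma_2D_2$ is lc. All lc centers of
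$\sum\gamma_jD_j$ are $\CC^*$-invariant. By (B) they all contain one minimal center $W$. Each
$D_j$ contains an lc center, so $W\subset\{g=0\}$. By \ref{charts}, $\dim W\ge1$.

A smooth invariant curve is a coordinate axis after an admissible change. If all
$\gamma_j=1$, proposition \ref{axis} therefore shows that $\dim W\ge2$, and we are done.

Otherwise $D_g$ is not lc at any point of $W$. By proposition \ref{axis}, $W$ contains no
smooth invariant curve. So $W$ is either a singular threefold or, by lemma \ref{curve},
the $E_8$ surface. Let $I$ be its ideal. We show that $g$ is unstable in both cases.

\smallskip
{\it Case 1: $\dim W=3$.} The scheme $\{g=0\}$ is not reduced along $W$. If $N=4$, then
$g\in I^2\subset\m^4$, and $\one$ gives $4$.

If $N=5$, then $W$ is Cohen--Macaulay of multiplicity $2$, hence a hypersurface. Thus
$I=(x_5,\rho)$ with $\rho\in\m^2$. As the quadratic parts are coprime, we may assume that
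$I=(x_5,g_1)$ and $g_2=hx_5$. Non-reducedness gives $h\in I$. Subtracting a multiple of $g_1$, we
get $g_2\in(x_5^2)$. So $(1,1,1,1,2)$ gives $(2,4)$.

\smallskip
{\it Case 2: $W$ is the $E_8$ surface.} Put $\rho=x_1^2+x_2^3+x_3^5$.

If $N=4$, then $I=(x_4,\rho)$. As $g$ is singular along $W$, it is a quadratic form in $x_4,\rho$ with
polynomial coefficients. Its discriminant vanishes on $W$, because $g$ is not lc there. So
we may assume that, modulo $\m I^2$, $g$ is a constant multiple of $x_4^2$ or of $\rho^2$. In the
first case $(15,10,6,33)$ gives $66$. In the second $(15,10,6,27)$ gives $60$.

If $N=5$, then $I=(x_4,x_5,\rho)$. The classes of $g_1,g_2$ in $I/I^2$ are dependent. This is a free
module over the factorial ring $\CC[W]$. Hence $g_j\equiv h_j\sigma\pmod{I^2}$ for some homogeneous
$h_j$ and $\sigma\in I$.

Suppose that some $h_j$ is a nonzero constant. Then we may assume $g_2\in I^2$. If
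$g_1\in\m I$, then $(1,1,1,2,2)$ gives $(3,4)$. Otherwise $g_1$ is a nonzero constant multiple of
$\rho$ modulo $(x_4,x_5)$. We can then arrange that $g_2\in(x_4,x_5)^2$, and $(0,0,0,1,1)$ gives
$(0,2)$.

Suppose that $h_1,h_2\in\m$. If $\sigma\notin\m^2$, we may take $\sigma$ as $x_4$, and $(1,1,1,3,2)$ gives
$(4,4)$. If $\sigma\in\m^2$, then $g_j\in(x_4,x_5)^2+\m^3$, and $(2,2,2,3,3)$ gives $(6,6)$.
\end{proof}

\section{\bf Three-dimensional log canonical complete intersection singularities}

\begin{proposition}\label{opt}
Let $(X,0)$ be a normal three-dimensional complete intersection singularity of
embedding dimension $e$, and let $4\le e\le M\le5$. Assume that $a_f(u)>0$ for every
presentation in $M$ variables and every essential weight. Then there are a
presentation $f$ in at most $M$ variables and a positive integral weight $p$ such that
$f_p$ has no linear monomials and is not unstable. If $M=5$, then $f_p$ is not special
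either.
\end{proposition}

\begin{proof}
Call $(f,p)$ {\it allowed} if $f$ is a presentation in $M$ variables, all $p_i\ge1$, and
$a_f(p)\le2$. For instance, $(f,\one)$ is allowed.

If $e=M$, put $\Phi=\sum p_i$. If $(e,M)=(4,5)$, the linear parts of $f_1,f_2$ span a line $\CC l$,
and we put $\Phi=\sum p_i-p(l)$. In this case we number the variables so that $x_5$ occurs in
$l$ and $p_5=p(l)$. In both cases $\Phi=p_1+\dots+p_e$, and $x_1,\dots,x_e$ minimally generate the
maximal ideal of $X$. We shall maximize $\Phi$. Write $d_j=p(f_j)$.

\smallskip
{\it Step 1. We may assume that all $p_i\le\Phi$.} Only $p_5$ in the case $(4,5)$ is in question.
Suppose $t=p_5-\Phi>0$, and lower $p_5$ to $\Phi$. The new weights $d'_j$ of the equations satisfy
$$d'_j\ge\min(d_j,\Phi),\qquad d'_j\ge\min(d_j-t,2\Phi).$$
If both $d_j\ge\Phi$, the first inequality shows that the new value of $a_f$ is at most $0$. If,
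say, $d_1<\Phi$, use the first inequality for $f_1$ and the second for $f_2$. The new value is then
at most $\max(a_f(p),0)$. So the pair remains allowed, and $\Phi$ is unchanged.

\smallskip
{\it Step 2. $\Phi$ is bounded.} Otherwise take a sequence of allowed pairs with
$\Phi\to\infty$. Passing to a subsequence, we have $p/\Phi\to u$ and $d_j/\Phi\to\delta_j$, where
$$\textstyle\sum u_i=\sum\delta_j,\qquad u_1+\dots+u_e=1.$$
Let $\mathfrak a_j$ be the ideal generated by the monomials of $u$-weight at least $\delta_j$. For
every $k$, all sufficiently late members of the sequence satisfy $f_j\in\mathfrak a_j+\m^k$.

Fix polynomial equations $F$ of $X$ in $\CC^M$. Every presentation has the form $U\cdot F(z)$,
where $z$ is a coordinate change and $U$ is an invertible matrix over $\OO_M$. The
conditions $(U\cdot F(z))_j\in\mathfrak a_j$ are polynomial equations in $U$, $z$ and the coefficients
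of the generators of $\mathfrak a_j$. By (D) they have a solution which agrees modulo $\m^2$ with a
member of the sequence. This solution is a presentation in which $u$ is essential and
$a_f(u)\le0$, contrary to the assumption.

\smallskip
{\it Step 3. The maximum is attained.} Let $\Phi_0$ be an integer bounding $\Phi$. For
$p\in[1,\Phi_0]^M$ we have $p(f_j)<\sum p_i\le5\Phi_0$. So $a_f(p)$ and $\Phi$ depend on $f$ only through
the sets of monomials of degree at most $5\Phi_0$ occurring in the $f_j$. There are finitely many
such sets. For each of them the allowed $p$ form a rational polytope, on which $\Phi$ is
convex. Hence $\Phi$ is maximal at some allowed pair $(f,p)$ with $p$ rational. Put $g=f_p$.

\smallskip
{\it Step 4. Consequences of maximality.} Admissible changes of $g$ can be applied to $f$.
They keep the pair allowed and do not change $\Phi$. Suppose that after such changes
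$a_g(u)\le0$, where $u$ has two positive entries. Then $a_f(p+\varepsilon u)\le2$ for small
$\varepsilon>0$, while $\Phi$ strictly increases. This is impossible.

If $g$ has no linear monomials, we are done. Indeed, $g$ is not unstable, and a system in five
variables is never special.

If $g$ has a linear monomial, then $(e,M)=(4,5)$ and this monomial has weight $p(l)$.
Eliminate it by \ref{elim}. We obtain one equation $f'$ in four variables, with weights of
sum $\Phi$ and $a_{f'}(p)\le2$. Adjoining the equation $x_5=0$ gives a maximal pair again. So $f'_p$ is
not unstable.

Suppose that $f'_p$ is special. Write it as a polynomial $P(y,x_1,x_2,x_3,w)$ according to
definition \ref{unst}. Consider the presentation
$$x_5-w,\qquad P(y,x_1,x_2,x_3,x_5)+(f'-f'_p),$$
with $p_5=p(w)$. It is allowed and has the same $\Phi$. The weight $(0;1,2,2,3)$ gives $(2,6)$ on
its leading terms. This contradicts maximality. It remains to scale $p$ to an integral
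vector.
\end{proof}

\begin{theorem}\label{reid}
Let $(X,0)$ be a normal three-dimensional complete intersection singularity of
embedding dimension $e$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is canonical.
\item $a_f(u)>0$ for every presentation in $\max(e,5)$ variables and every essential
weight $u$.
\item For some presentation in at most $5$ variables and some positive integral weight
$p$, the system $f_p$ is lc and $D_{f_p}$ has no lc center of dimension at most $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ is singular. The implication (1)$\Rightarrow$(2) is in \ref{facts}(A).

Assume (2). For a presentation in $e$ variables we have
\begin{equation}\label{six}
a_f(\one)\le e-2(e-3)=6-e.
\end{equation}
So $e\le5$, and (3) follows from proposition \ref{opt} and theorem \ref{key}.

Assume (3), and let $W$ be the minimal lc center of $D_{f_p}$. The leading terms of the
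functions vanishing on $\Sing X$ define a set of dimension at most $1$. So one of these
functions, $h$, has $h_p|_W\ne0$. Then $\{h_p=0\}$ contains no lc center, and
$D_{f_p}+\varepsilon\{h_p=0\}$ is lc for small $\varepsilon>0$. By (A), $D_f+\varepsilon\{h=0\}$ is lc, and hence so is
$(X,\varepsilon\{h=0\})$. As $h$ vanishes on $\Sing X$, the Gorenstein singularity $X$ is klt, that is,
canonical.
\end{proof}

\begin{proof}[Proof of the main theorem]
By \eqref{six}, $e\le6$. There is a presentation in at most $\max(e,5)$ variables with a
positive weight $p$ such that $f_p$ is lc. For canonical $X$ this is theorem \ref{reid}(3).
For strictly lc $X$, condition \ref{reid}(2) fails, and proposition \ref{exc}(2) applies.

By \ref{elim} we remove the linear monomials of $f_p$. This does not change $X_p$, so
proposition \ref{exc}(1) gives (1), apart from its last sentence. In the strictly lc case
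$K_Y+E\sim0$. So the different is integral, hence zero, and $E$ has Du Val singularities
with $K_E\sim0$. Moreover $H^1(E,\OO_E)=0$, because $X_p$ is Cohen--Macaulay. Thus $E$ is a $K3$
surface.

The divisor $E$ is determined by $X$, either by (C) or as the only lc place. The $x_i$ are
minimal homogeneous generators of $\gr_E\OO_X=\CC[X_p]$. This proves (2).

For (3), suppose $N>e$. Then $e=4$. By (2) and proposition \ref{exc}, no equation of $X$ in
four variables has an lc leading term for a positive weight, and the assumption of
proposition \ref{opt} holds with $M=4$. So $X$ has an equation whose leading term $g$ is not
unstable. By theorem \ref{key}, $g$ is special. Every leading term of $g$ is a leading term
of the equation, so none of them is lc. Write
\begin{gather*}
g=w^2+C(x_2,x_3)+\beta yx_2^3+r,\\
r\in(x_1wL,\ wL^2,\ x_1L^3,\ L^4,\ yx_3L^2,\ y^2L^3),
\end{gather*}
where $C$ is a cubic form and $\beta\in\CC$. If $C$ contains $x_2^3$, then the weight $(5;9,12,13)$
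yields the leading term $w^2+x_2^3$, up to a rescaling of $x_2$. This is the assertion.

Suppose that $C$ does not contain $x_2^3$. If $C=0$, then $\one$ gives $4$. If $x_3^2\mid C$ and $\beta=0$, then
$(1;2,2,3)$ gives $8$. In the other cases $g$ has one of the following leading terms, with
nonzero coefficients omitted.
$$
\begin{array}{|c|c|c|}
\hline
\text{weight}&\text{leading term}&\text{exponents}\\ \hline
(6;10,13,14)&w^2+x_2^2x_3&\frac12,\ \frac12\\[2pt]
(4;7,8,10)&w^2+yx_2^3+x_2x_3^2&\frac12,\ \frac14,\ \frac14\\[2pt]
(6;9,10,12)&w^2+yx_2^3+x_3^3&\frac12,\ \frac13,\ \frac16\\[2pt] \hline
\end{array}
$$
The product of the summands raised to the listed exponents divides $wx_2(yx_3)^{1/2}$. The
divisor of the latter is lc by (A), since $\frac12\{yx_3=0\}$ cuts out the toric boundary of the
cone $\{w=x_2=0\}$. So in each row the ideal generated by the summands has log canonical
threshold at least $1$, and their general linear combination is lc. All combinations with
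nonzero coefficients are equivalent under rescaling of the variables. Hence these leading
terms are lc, a contradiction.
\end{proof}

\begin{example}
Let $X=\{t^3+q^2+h=0\}$, where $q=xy-z^2$ and $h=h(x,y,z)$. Present it by the equations
$q-w$ and $w^2+t^3+h$. In the following cases the leading terms are $q$ and $w^2+t^3+h$.
$$
\begin{array}{|c|c|}
\hline
h&\text{weights of }(x,y,z,t,w)\\ \hline
\text{general quintic}&(6,6,6,10,15)\\
\text{general sextic}&(1,1,1,2,3)\\
x^4+y^{12}&(3,1,2,4,6)\\ \hline
\end{array}
$$
Here $X_p$ is the quotient of the isolated singularity $w^2+t^3+h(a^2,b^2,ab)=0$ by
$(a,b)\mapsto(-a,-b)$. So it is canonical outside $0$, and the $p$-blow-up of $X$ is plt. The
first two rows realize the blow-ups of \cite[3.3, 3.5]{Ku1} as single weighted blow-ups. In
the third row $a_f(p)=0$, so $X$ is exceptional and strictly lc. It is not of the form
$t^3+q^2+f_{\ge5}$ treated there, because its quartic part modulo $t$ is not a square.
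\end{example}

\section{\bf Exceptional hypersurface singularities of higher dimension}

Let $n=m+3$ with $m\ge1$, and put $k=6m+4$. Let $\Delta(x_0,\dots,x_3)$ be the discriminant of a
binary cubic, which is a form of degree $4$. Let $G$ be a general form of degree $k$ in
$x_0,\dots,x_3,t_1,\dots,t_m$.

\begin{theorem}\label{high}
The $n$-dimensional singularity $X=\{\Delta+G=0\}$ is isolated, strictly log canonical and
exceptional. For every presentation $f$ of $X$, in any number of variables, $a_f(u)>0$ for
all essential weights $u$, and $f_p$ is not lc for any positive integral weight $p$.
\end{theorem}

\begin{proof}
Outside $0$, the hypersurface $\{\Delta=0\}\subset\CC^4$ is singular only along the cone over the
twisted cubic, where it is transversally an ordinary cusp. By \ref{charts}, the pair
$(\CC^4,\frac56\{\Delta=0\})$ is lc and has exactly one lc place. Let $F$ be the corresponding
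divisor over $\CC^{m+4}$. We have $\ord_F\Delta=6$.

Let $\pi$ be the blow-up of $0\in\CC^{m+4}$, with exceptional divisor $P$, and let $\widetilde\Delta$ be the
proper transform of $\{\Delta=0\}$. Then
$$K+P+\tfrac56\widetilde\Delta=\pi^*\bigl(K+\tfrac56\{\Delta=0\}\bigr)+\tfrac k6P.$$
The pair on the left is locally a product. So it is lc, and its lc places are the monomial
valuations with weights $(\alpha,\beta)$ along $(P,F)$. Hence the log discrepancy $A(v)$ of a
divisorial valuation $v$ over $\CC^{m+4}$ satisfies
$$A(v)\ge\tfrac56v(\Delta)+\tfrac16v(\m^k)\ge v(\mathfrak c),\qquad \mathfrak c=(\Delta)+\m^k.$$
Equality throughout means that $v$ is one of these places and that $4\alpha+6\beta=k\alpha$. This
singles out one divisor $F_0$, with $(\alpha,\beta)=(1,m)$. Its center on $P=\PP^{m+3}$ is the cone
$\Sigma$ over the twisted cubic.

The hypersurface $X$ is a general member of a linear system with base ideal $\mathfrak c$. Apply
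Bertini's theorem on a log resolution of $\mathfrak c$. It shows that $X$ is an isolated lc
singularity whose lc places are the components of $E=\widetilde X\cap F_0$. The moving part of
the system contains the forms of degree $k$ on $\Sigma$, and $\dim\Sigma\ge2$. So $E$ is irreducible,
and $X$ is strictly lc and exceptional.

Near a general point of $\Sigma$ there are coordinates with $P=\{s=0\}$ and
$\widetilde\Delta=\{z_1^2+z_2^3=0\}$. There $F_0$ is given by the weights $(3m,2m,1)$ of $(z_1,z_2,s)$. The
function $\Delta/x_0^k$ is a unit times $(z_1^2+z_2^3)/s^{6m}$, so it is not constant on the general
fiber of $F_0\to\Sigma$. Therefore $E$ dominates $\Sigma$.

It follows that every nonzero linear form has order $1$ along $E$, and that a quadratic form
has order greater than $2$ exactly when it vanishes on $\Sigma$. Thus the degree one part of
$\gr_E\OO_X$ consists of the linear forms. The minimal relations of degree two are the three
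quadrics defining the twisted cubic. They do not form a regular sequence, so
$\gr_E\OO_X$ is not a complete intersection. Both remaining assertions now follow from
proposition \ref{exc}.
\end{proof}

\end{document}
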